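\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{fullpage}

\title{\vspace{-0.8cm}The exact threshold for pancyclicity of Hamiltonian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\newenvironment{pfof}[1]{\noindent{\bf Proof of #1.}}{\qed\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is pancyclic if it has cycles of all lengths from $3$ to $n$. In 1972, Erd\H{o}s asked how large a Hamiltonian graph with independence number $k$ must be in order to be pancyclic. Dragani\'c, Munh\'a Correia and Sudakov showed that the answer is $(2+o(1))k^2$. We prove that for all large $k$ it is exactly $2k^2-2k+2$, and that the extremal graph is unique. We also prove that $n\ge k(\log k)^{O(1)}$ already forces a cycle of length $n-1$. The previous bound for this problem was quadratic, and ours answers a question of Keevash and Sudakov up to a polylogarithmic factor.
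\end{abstract}

\section{Introduction}

A graph on $n$ vertices is {\em Hamiltonian} if it has a cycle of length $n$, and {\em pancyclic} if it has a cycle of each length $3,4,\dots,n$. The second property is stronger, but it often follows from the same hypotheses. Bondy \cite{Bondy1} showed that minimum degree $n/2$ forces pancyclicity unless the graph is $K_{n/2,n/2}$. He later proposed \cite{Bondy2} that nearly every nontrivial sufficient condition for Hamiltonicity behaves in this way.

One such condition involves the {\em independence number} $\alpha(G)$, the largest size of a set of pairwise nonadjacent vertices. Chv\'atal and Erd\H{o}s \cite{ChEr} proved that a graph on at least three vertices is Hamiltonian if its connectivity $\kappa(G)$ is at least $\alpha(G)$. Following work of Keevash and Sudakov \cite{KeSu} and of Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS2}, Letzter \cite{Letzter} proved that large graphs with $\kappa(G)>\alpha(G)$ are pancyclic. The case of equality was recently treated by Liu, Yang and Zeng \cite{LYZ}.

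This paper concerns a problem in which Hamiltonicity is the hypothesis. Erd\H{o}s \cite{Erdos} proved in 1972 that a Hamiltonian graph with $\alpha(G)\le k$ and more than $4k^4$ vertices is pancyclic, and conjectured that a quadratic bound suffices. The exponent was lowered to $3$ by Keevash and Sudakov \cite{KeSu}, to $7/3$ by Lee and Sudakov \cite{LeSu}, and to $11/5$ by Dankovics \cite{Dank}. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} then proved the conjecture with the bound $(2+o(1))k^2$. This is asymptotically tight, since a ring of $k$ cliques of size $2k-2$ has $2k^2-2k$ vertices and no cycle of length $2k-1$.

The ring of cliques is not quite extremal. For $k\ge2$, let $F_k$ be obtained from the cycle $x_0x_1\dots x_{2k}$ by replacing each of $x_1,x_3,\dots,x_{2k-1}$ with a clique of size $2k-3$, all of whose vertices are joined to the two neighbors of the replaced vertex. Then $F_k$ is Hamiltonian, has independence number $k$, and has $2k^2-2k+1$ vertices. A cycle through the edge $x_{2k}x_0$ has length at least $2k+1$. Any other cycle lies within one clique and its two neighbors, so it has length at most $2k-1$. Hence $F_k$ has no cycle of length $2k$. Our main theorem says that this is the unique largest example.

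\begin{THM} \label{thm_main}
There is $k_0$ such that for all $k\ge k_0$, every Hamiltonian graph on $n>2k^2-2k$ vertices with $\alpha(G)\le k$ is either pancyclic or isomorphic to $F_k$.
\end{THM}

Long cycles are usually found by deleting one vertex at a time. This leads to the question of when a Hamiltonian graph has a cycle of length $n-1$, which was the bottleneck in \cite{KeSu, LeSu, Dank}. Keevash and Sudakov \cite{KeSu} asked whether $n\ge ck$ suffices, and the question is repeated in \cite[Problem 4.3]{DMS} and \cite[Question 7.1]{Letzter}. The best bound so far was $n>2k^2+2k$ \cite[Theorem 4.2]{DMS}. Our second theorem gives a nearly linear bound.

\begin{THM} \label{thm_long}
There is a constant $c$ such that for all $k\ge2$, every Hamiltonian graph on $n\ge ck(\log k)^{23}$ vertices with $\alpha(G)\le k$ has a cycle of length $n-1$.
\end{THM}

Complete bipartite graphs show that this is best possible apart from the polylogarithmic factor. We do not know how to remove that factor.

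Section \ref{sec_pan} derives Theorem \ref{thm_main} from Theorem \ref{thm_long} and a result on cycles of intermediate length, which is proved in Section \ref{sec_mid}. Sections \ref{sec_struct} and \ref{sec_long} prove Theorem \ref{thm_long} and do not depend on Section \ref{sec_mid}. For a vertex set $X$ we write $\alpha(X)$ for $\alpha(G[X])$, and $N[X]$ for $X$ together with its neighbors. The number of edges of a path $P$ is $e(P)$, and $\log$ has base $2$. Constants and exponents have not been optimized.

\section{Pancyclicity} \label{sec_pan}

The exact value of the threshold is decided by the following theorem.

\begin{THM} \label{thm_mid}
Let $k$ be sufficiently large and let $2k\le \ell\le k^{1.01}$. Suppose that $G$ is a Hamiltonian graph on $n\ge k^2$ vertices with $\alpha(G)\le k$ and no cycle of length $\ell$. Then $\ell=2k$, and either $n\le 2k^2-2k$ or $G$ is isomorphic to $F_k$.
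\end{THM}

Shorter cycles are supplied by Ramsey theory. Let $R(C_\ell,K_s)$ be the least $m$ such that every $m$-vertex graph has a cycle of length $\ell$ or an independent set of size $s$. The next two results are due to Keevash, Long and Skokan \cite{KLS} and to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, respectively.

\begin{THM} \label{thm_kls}
There is a constant $c_0$ such that $R(C_\ell,K_s)=(\ell-1)(s-1)+1$ whenever $s\ge3$ and $\ell\ge c_0\log s/\log\log s$.
\end{THM}

\begin{THM} \label{thm_efrs}
If $\ell\ge3$, $s\ge2$ and $x=\lfloor(\ell-1)/2\rfloor$, then $R(C_\ell,K_s)\le\lceil(\ell-2)(s^{1/x}+2)+1\rceil(s-1)$.
\end{THM}

\begin{pfof}{Theorem \ref{thm_main}}
Let $G$ be as in the theorem and not isomorphic to $F_k$. For large $k$ we have $k^{1.01}\ge ck(\log k)^{23}$. Applying Theorem \ref{thm_long} repeatedly, each time to the graph induced by the last cycle found, we obtain all lengths between $k^{1.01}$ and $n$. Theorem \ref{thm_mid} gives the lengths between $2k$ and $k^{1.01}$. Since $n\ge(2k-2)k+1$, Theorem \ref{thm_kls} gives those between $\log k$ and $2k-1$.

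For $5\le\ell\le\log k$, Theorem \ref{thm_efrs} gives $R(C_\ell,K_{k+1})=O(k^{3/2}\log k)<n$, and for $\ell=3$ it gives $R(C_3,K_{k+1})\le k(k+4)<n$. Finally, an $n$-vertex graph with no $4$-cycle has average degree at most $\sqrt n+1$. By Tur\'an's theorem its independence number is then at least $n/(\sqrt n+2)>k$. So $G$ has a $4$-cycle as well.
\end{pfof}

Two standard tools are used in both of the remaining proofs, and both also appear in \cite{DMS}. The first is the theorem of Gallai and Milgram \cite{GaMi}.

\begin{THM} \label{thm_gm}
In every orientation of a graph $F$, the vertex set can be partitioned into at most $\alpha(F)$ directed paths.
\end{THM}

\begin{LEMMA} \label{lem_balls}
Let $F$ be a graph on $m$ vertices and let $0<\beta\le1$. There is a set $Z$ of vertices with $|Z|\le\beta(m-|Z|)$ such that every component of $F-Z$ has radius at most $(\log m)/\beta$.
\end{LEMMA}
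\begin{proof}
Grow a ball around a vertex until the next layer has at most $\beta$ times as many vertices as the ball. Its radius is then at most $\log_{1+\beta}m\le(\log m)/\beta$. Put that layer into $Z$, remove the layer and the ball, and repeat.
\end{proof}

\section{Cycles of intermediate length} \label{sec_mid}

In this section $G$, $k$ and $\ell$ satisfy the hypotheses of Theorem \ref{thm_mid}. As in \cite{DMS}, we shorten a cycle while retaining parts of it whose length can be adjusted. We show that this can fail to produce length $\ell$ only if $G$ has an induced cycle of length $2k+1$, and this cycle then determines the whole graph.

The adjustable parts will lie in small highly connected sets. We find these in the layers of a breadth-first search, following \cite{EFRS, KLS}. We need the following lemma of Verstra\"ete \cite[Lemma 2]{Ver}, which is implicit in \cite{BoSi}.

\begin{LEMMA} \label{lem_theta}
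Let $F$ be a non-bipartite graph consisting of a cycle and one chord, and let $V(F)$ be partitioned into nonempty sets $A$ and $B$. Then $F$ has a path from $A$ to $B$ of every positive length less than $|V(F)|$.
\end{LEMMA}

\begin{LEMMA} \label{lem_hub}
Every set $Y$ of at least $k^2/2$ vertices contains a set $H$ with $k/48\le|H|\le\ell$ and $\alpha(H)\le24k^{0.01}$, such that $G[H]$ stays connected after the deletion of any set of fewer than $k/48$ vertices.
\end{LEMMA}
\begin{proof}
We may assume that $|Y|\le k^2$. Apply Lemma \ref{lem_balls} to $G[Y]$ with $\beta=1$. In each component take a breadth-first search tree rooted at a center, and keep either its even or its odd layers, whichever contain more vertices. The kept layers have at least $k^2/8$ vertices in total, and no edge joins two of them. So one of them, say $X$, satisfies $|X|\ge k\alpha(X)/8$. Its depth is at most $2\log k$.

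We claim that $G[X]$ has no cycle of length at least $\ell+2$. Such a cycle has at least $2k+2$ vertices. Two of its vertices in positions $1,3,\dots,2k+1$ are adjacent, and this chord creates an odd cycle. Let $w$ be the deepest common ancestor of the vertices of the cycle, and let $h$ be its height above $X$, so that $1\le h\le2\log k$. Let $A$ consist of the vertices of the cycle below one child of $w$, chosen so that $A\neq\emptyset$, and let $B$ be the rest. Lemma \ref{lem_theta} gives a path of length $\ell-2h$ from $A$ to $B$. The tree closes it to a cycle of length $\ell$, a contradiction.

Let $X'\subseteq X$ be a minimal nonempty set with $|X'|\ge k\alpha(X')/8$. If $I\subseteq X'$ is nonempty and independent, then by minimality $|X'\setminus N[I]|\le k(\alpha(X')-|I|)/8$. Hence $|N[I]\cap X'|\ge k|I|/8$.

Take a longest path $v_1\dots v_m$ in $G[X']$. A rotation uses an edge $v_iv_m$ to reverse the subpath $v_{i+1}\dots v_m$. Let $W$ be the set of last vertices of the paths obtainable by sequences of rotations. P\'osa's lemma \cite{Posa} states that $|N[W]\cap X'|\le3|W|$. By the claim, each rotation permutes only the last $\ell$ vertices, so $|W|\le\ell$. Taking $I$ to be a largest independent subset of $W$, we get
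\[ \alpha(W)\le24|W|/k\le24k^{0.01}. \]

Starting from $G[W]$, repeatedly delete a set of fewer than $k/48$ vertices which disconnects a component. The number of components increases each time and never exceeds $\alpha(W)$. So at most $\alpha(W)k/48\le|W|/2$ vertices are deleted. The largest final component has at least $|W|/(2\alpha(W))\ge k/48$ vertices, and we take it as $H$.
\end{proof}

Put $t=\lfloor k^{0.1}\rfloor$ and $f=\lfloor k^{0.95}\rfloor$. A {\em fan} on an edge $wq_0$ is a path $q_0q_1\dots q_f$ in the neighborhood of $w$. We call $q_1,\dots,q_f$ its {\em spare vertices}.

\begin{DEF}
A {\em marked cycle} is a cycle $C$ with $s$ marked edges, where $1\le s\le t$, together with a fan on each marked edge. The sets of spare vertices of these fans must be disjoint from each other and from $C$.
\end{DEF}

Replacing $wq_0$ by $wq_jq_{j-1}\dots q_0$ lengthens $C$ by $j$. A marked cycle therefore yields cycles of all lengths from $|C|$ to $|C|+sf$. The second half of the next proof adapts the argument on crossing chords of Lee and Sudakov \cite[Section 3]{LeSu}.

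\begin{LEMMA} \label{lem_marked}
$G$ has a marked cycle with $t$ marks and length at most $7k$.
\end{LEMMA}
\begin{proof}
Use Lemma \ref{lem_hub} to choose disjoint sets $H_1,\dots,H_t$, and let $G^*$ be obtained from $G$ by completing each $H_i$ to a clique. Consider an oriented cycle of $G^*$ which contains $\bigcup H_i$. One exists because $G$ is Hamiltonian. The vertices of $\bigcup H_i$ cut this cycle into paths. Call such a path a {\em link} unless it is a single edge inside some $H_i$. Every link is a path of $G$.

Choose the cycle with as few links as possible. Suppose that two links, from $x$ to $y$ and from $x'$ to $y'$, have $x,x'\in H_i$ and $y,y'\in H_j$, where $i=j$ is allowed. Replacing them by the edges $xx'$ and $yy'$ gives a cycle with fewer links. So at most $t$ links start in each $H_i$, and the rest of the cycle splits $H_i$ into at most $t$ paths. At least one of these is not a single vertex. Let $Z_i$ be the set of their ends.

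The graph $G[H_i]$ has minimum degree at least $k/48-1$. A vertex $w\in H_i\setminus Z_i$ thus has at least $k/50$ neighbors in $H_i\setminus Z_i$. By Theorem \ref{thm_gm} these contain a path $q_0\dots q_f$, which is a fan on $wq_0$. We now replace the nontrivial paths in $H_i$ by disjoint paths of $G[H_i]$ with the same ends, one of which passes through $wq_0$. This requires at most $t+1$ connections, which we make one at a time. For each we take a shortest path whose interior avoids $Z_i$, $w$, the fan and the earlier connections. Such a path is induced, so it has at most $48k^{0.01}$ vertices. We therefore always avoid fewer than $k/48$ vertices, and the path exists. Doing this for every $i$ gives a marked cycle in $G$ with $t$ marks.

Let $C$ be a shortest marked cycle with $t$ marks. Deleting the marked edges leaves paths $P_1,\dots,P_t$, numbered and oriented along $C$. Each is induced, by minimality. Taking alternate vertices gives independent sets $X_i\subseteq V(P_i)$ with $\sum|X_i|\ge|C|/2$.

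Call $i$ and $j$ {\em joined} if there are two disjoint edges between $X_i$ and $X_j$. Let their ends be $x_1<x_2$ on $P_i$ and $y_1<y_2$ on $P_j$. Consider the operation which deletes the subpaths from $x_1$ to $x_2$ and from $y_1$ to $y_2$, apart from their ends, and adds the two edges. If the edges are $x_1y_1$ and $x_2y_2$, it produces a shorter cycle with the same marks. So they are $x_1y_2$ and $x_2y_1$, and the operation splits $C$ into two cycles. Suppose now that $i<i'<j<j'$ and that $i',j'$ are also joined. Then $P_{i'}$ and $P_{j'}$ lie on different cycles, and the operation for $i',j'$ merges these into one. This again contradicts minimality.

Hence the graph of joined pairs is outerplanar, and so $3$-colorable. The sets $X_i$ of some color class have total size at least $|C|/6$. The edges between any two of these sets are covered by one vertex. Thus $k\ge|C|/6-\binom t2$, which gives $|C|\le7k$.
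\end{proof}

The next lemma trades marks for length. Put $\mu=k/1000$.

\begin{LEMMA} \label{lem_induced}
$G$ has an induced cycle $C'$ with the following properties.
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item $|C'|\ge\ell-7\mu$.
\item At least $k/10$ edges of $C'$ lie in triangles whose third vertices are distinct and not on $C'$.
\item Any two neighbors on $C'$ of a vertex outside $C'$ are at distance at most $9\mu$ along $C'$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Choose a marked cycle $C$, with $s$ marks, which minimizes $|C|-\mu\ln s$. Comparing with Lemma \ref{lem_marked} gives $s\ge e^{-7000}t$, and so $sf\ge\ell$. Since $G$ has no cycle of length $\ell$, it follows that $|C|>\ell$.

Let $Q$ be either a chord of $C$, or a path of length two which meets $C$ exactly in its ends. Of the two arcs of $C$ between the ends of $Q$, let $A$ be one with $p\le s/2$ marks. Replacing $A$ by $Q$ gives a marked cycle with at least $s-p'$ marks, where $p'=p+1$ if $Q$ uses a spare vertex and $p'=p$ otherwise. By the choice of $C$,
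\begin{equation} \label{eq_short}
e(A)-e(Q)\le-\mu\ln(1-p'/s)\le2\mu p'/s .
\end{equation}
In particular $e(A)\le2\mu$. Call an arc {\em heavy} if, for some $p\ge1$, it has $p$ marks and length at most $3\mu p/s$. Since $\mu\ge2s$, inequality \eqref{eq_short} also shows the following.
\begin{itemize}
\item[$(*)$] If $Q$ uses no spare vertex, then either $A$ is heavy, or $e(Q)=2$ and $e(A)\le2$.
\end{itemize}

Call a vertex of $C$ {\em dirty} if it lies on a heavy arc, and {\em clean} otherwise. A minimal family of heavy arcs with the same union as all of them covers each edge at most twice, so its total length is at most $6\mu$. Each component of the union contains a mark. Hence there are at most $6\mu+s\le7\mu$ dirty vertices. There is at least one, because a marked edge is a heavy arc.

By $(*)$, no chord of $C$ has a clean end. List the clean vertices along $C$, starting just after a dirty vertex, and put them alternately into sets $I_0$ and $I_1$. Both sets are independent and have size at least $(|C|-8\mu)/2\ge k-4\mu$. In particular $\ell<|C|\le2k+8\mu$.

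Suppose that a vertex $v$, which is neither spare nor on $C$, has neighbors $x\in I_0$ and $y\in I_1$. By $(*)$, the distance between $x$ and $y$ along $C$ is at most two. It cannot be two. Indeed, every dirty vertex has a dirty neighbor on $C$, so the vertex between them would be clean, and $x,y$ would belong to the same set. Thus $xy$ is an edge of $C$, and $vxy$ is a triangle.

We choose such triangles greedily. Suppose that fewer than $k/10$ have been chosen, and let $I_0'$ consist of the vertices of $I_0$ lying in none of them. The vertices outside $N[I_0']$ induce a graph with independence number at most $k-|I_0'|\le4\mu+k/10$. For the vertices outside $N[I_1]$ the corresponding bound is $4\mu$. By Theorem \ref{thm_kls}, these two sets together have at most $\ell(8\mu+k/10)<k^2/3$ vertices. Only $O(k^{1.05})$ vertices are spare, lie on $C$, or lie in a chosen triangle. As $n\ge k^2$, some other vertex has neighbors in both $I_0'$ and $I_1$, and it gives a triangle on a new edge. We thus obtain at least $k/10$ triangles, on distinct edges with clean ends.

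Now replace each maximal arc of dirty vertices by a shortest path between its ends in the graph which it induces. Let $C'$ be the resulting cycle. By $(*)$, every chord of $C$ lies within one of these arcs, so $C'$ is induced. It contains all clean vertices and all edges between them, which gives (i) and (ii).

To prove (iii), let $x,y\in V(C')$ be neighbors of a vertex $v\notin V(C')$. If $v$ is on $C$, then it is an interior vertex of a maximal dirty arc, and this arc contains $x$ and $y$. Otherwise $x$ and $y$ are the ends of an arc of $C$ of length at most $2\mu$, which we extend to contain every maximal dirty arc that it meets. In both cases we have an arc of length at most $9\mu$, and the vertices of $C'$ in it form a subpath of $C'$ containing $x$ and $y$.
\end{proof}

\begin{pfof}{Theorem \ref{thm_mid}}
Let $C'$ be given by Lemma \ref{lem_induced}. It is induced, so $|C'|\le2k+1$. If $|C'|\le\ell$, then (i) and (ii) allow us to insert vertices one at a time until the length is $\ell$. Hence $\ell=2k$ and $|C'|=2k+1$. Write $C'=x_0x_1\dots x_{2k}$, with indices modulo $2k+1$.

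Let $v$ be a vertex outside $C'$. Suppose that two of its neighbors are at distance $d\ge3$ along $C'$. Then $d\le9\mu$ by (iii), and passing through $v$ gives a cycle of length $2k-(d-3)$. At least $k/10-9\mu-1\ge d-3$ of the triangles in (ii) can still be used on this cycle, so we get a cycle of length $2k$, a contradiction. Thus the neighbors of $v$ on $C'$ lie among three consecutive vertices. Moreover, $v$ has at least three neighbors on $C'$, since deleting any two vertices from $C'$ leaves an independent set of size $k$.

It follows that $V(G)$ is partitioned into classes $V_0,\dots,V_{2k}$, where $V_i$ consists of $x_i$ and the vertices outside $C'$ whose neighbors on $C'$ are exactly $x_{i-1},x_i,x_{i+1}$. No vertex of $V_i\cup V_{i+1}$ has a neighbor on the path $C'-\{x_{i-1},x_i,x_{i+1},x_{i+2}\}$, and this path has an independent set of size $k-1$. Therefore $V_i\cup V_{i+1}$ is a clique.

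Call a class {\em large} if it has at least two vertices. We claim that every run of consecutive large classes has at most $2k-3$ vertices. Otherwise, let $V_i,\dots,V_j$ be a minimal run with at least $2k-2$ vertices. Take the first $2k$ vertices in the order $x_{i-1},V_i,\dots,V_j,x_{j+1}$. They meet consecutive classes, and they contain at least two vertices from each of these classes except possibly the first and the last. So they span a cycle, which goes forward using one vertex of each class and returns through all the other vertices. This proves the claim.

In particular, not all classes are large. Let $q$ be the number of maximal runs. Then $q\le k$, and at most $2k+1-q$ classes are single vertices. Hence
\[ n\le q(2k-3)+2k+1-q\le2k^2-2k+1 . \]
If $n=2k^2-2k+1$, then $q=k$ and each run is one class of size $2k-3$, so $F_k$ is a spanning subgraph of $G$. Any further edge joins two nonconsecutive classes. Together with the longer way around $C'$, it forms a cycle of length between $k+2$ and $2k$ which passes through a large class not containing an end of the edge. Inserting further vertices of that class gives a cycle of length $2k$. So there is no further edge, and $G=F_k$.
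\end{pfof}

\section{A structural lemma} \label{sec_struct}

We turn to Theorem \ref{thm_long}. Let $G$ have the Hamilton cycle $1,2,\dots,n$, and let $\alpha(G)\le k$. A chord $xy$ with $x<y$ allows us to cut the path $x+1,\dots,y-1$ out of the cycle. We will cut out several such paths, join them end to end, and put the result in the place of a single vertex $z$. The difficulty is to keep the paths disjoint, and we achieve this by taking them from different intervals.

Put $L=\lceil\log n\rceil$ and
\[ \beta=\frac1{600L},\quad \gamma=\frac{\beta}{100L},\quad T=\Big\lceil\frac{2L}{\beta\gamma^2}\Big\rceil,\quad r=100T^2,\quad \eps=\frac1{1000T},\quad K=\frac{18L}{\beta},\quad D=20Lr . \]
We will only use the assumption
\begin{equation} \label{eq_n}
n\ge288L^2DKk/\eps .
\end{equation}
Since $T=O(L^6)$, the right-hand side is $O(kL^{23})$. So \eqref{eq_n} follows from $n\ge ck(\log k)^{23}$ when $c$ is large enough.

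Suppose that $[n]$ is partitioned into intervals, called {\em windows}, and that $V\subseteq\{2,\dots,n-1\}$ is a set of vertices which are congruent modulo $3$. The {\em ports} of $x\in V$ are $x-1$ and $x+1$. Different vertices of $V$ have different ports, and we say that a port of $x$ {\em belongs} to the window containing $x$. Let $G_0$ be the graph on $V$ formed by the edges of $G[V]$ with both ends in one window. We first choose $V$ and the windows so that $G_0$ has small independence number, while the ports of each window contain large independent sets.

\begin{LEMMA} \label{lem_windows}
The windows and a nonempty set $V$ can be chosen so that
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item every set $X$ of ports belonging to one window has $\alpha(X)\ge|X|/(4K)$, and
\item $\alpha(G_0)/\beta+16DKk/\eps\le|V|$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
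A {\em $j$-interval} is a set of the form $((i-1)2^j,i2^j]\cap[n]$ with $i$ an integer. We assign levels to vertices in stages $j=1,\dots,L$. In stage $j$, as long as some $j$-interval contains a nonempty set $X$ of unassigned vertices with $|X|\ge K\alpha(X)$, we give level $j$ to the vertices of $X$. Fewer than $Kk$ vertices remain at the end, and they get level $L+1$. The construction has two consequences.
\begin{enumerate}[(a)]
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item For $j\le L$, the set $X$ of all vertices of level $j$ in a $j$-interval has $\alpha(X)\le|X|/K$.
\item Every set $X$ of vertices of level at least $j$ in a $(j-1)$-interval has $\alpha(X)\ge|X|/K$.
\end{enumerate}

Call $x\in\{2,\dots,n-1\}$ a {\em valley} if its level is at most the levels of $x-1$ and $x+1$. Any $2L+3$ consecutive vertices contain a valley. To see this, start in the middle and keep moving to the previous or next vertex while this lowers the level. There are at most $L$ moves. By \eqref{eq_n}, the number of valleys of level at most $L$ is therefore at least $\lfloor n/(2L+3)\rfloor-Kk\ge n/(3L)$.

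Divide these valleys into at most $3L$ nonempty classes according to level and residue modulo $3$. Each class is a candidate for $V$, and for a class of level $j$ the windows are the $j$-intervals. The ports of one window have level at least $j$ and lie in at most four $(j-1)$-intervals. So (i) holds for every class, by (b). By (a) and \eqref{eq_n}, the sum over all classes of the left-hand side of (ii) is at most
\[ \frac{3n}{K\beta}+\frac{48LDKk}{\eps}\le\frac n{6L}+\frac n{6L}=\frac n{3L}. \]
Hence some class satisfies (ii).
\end{proof}

Fix such a choice. A {\em segment} is a pair of ports $\{x+1,y-1\}$, where $x<y$ and $xy\in E(G_0)$. A {\em gap} is a pair $\{z-1,z+1\}$ with $z\in V$. In either case both ports belong to the same window.

\begin{PROP} \label{prop_cycle}
Let $\{p_1,q_1\},\dots,\{p_{m-1},q_{m-1}\}$ be segments and let $\{p_m,q_m\}$ be a gap, where $m\ge1$. Suppose that these pairs belong to $m$ different windows, and that $q_ip_{i+1}\in E(G)$ for all $i$ modulo $m$. Then $G$ has a cycle of length $n-1$.
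\end{PROP}
\begin{proof}
Let the gap be $\{z-1,z+1\}$, and let the $i$-th segment come from the edge $x_iy_i$ with $x_i<y_i$. The intervals $[x_i,y_i]$ are disjoint and avoid $z$. Replace each path $x_i,x_i+1,\dots,y_i$ of the Hamilton cycle by the edge $x_iy_i$, and delete $z$. What remains is a path with ends $z-1$ and $z+1$. The edges $q_ip_{i+1}$ join this path and the paths $x_i+1,\dots,y_i-1$ into a cycle which misses only $z$.
\end{proof}

To avoid repeating windows we need a robust form of the independence number. Suppose that each port is given a list of windows. An edge $pq$ of $G$ between two ports is {\em blocked} if $q$ belongs to a window on the list of $p$, or $p$ belongs to a window on the list of $q$. For a set $X$ of ports, let $\alpha_s(X)$ be the largest size of a set $Z\subseteq X$ for which some choice of lists, each of size at most $s$, blocks all edges of $G[Z]$.

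\begin{PROP} \label{prop_robust}
Every set $X$ of ports satisfies $\alpha_D(X)\le16DKk$.
\end{PROP}
\begin{proof}
Let $Z$ and the lists be as in the definition. Select each window independently with probability $1/(2D)$. Keep a port of $Z$ if its own window is selected and no other window on its list is selected. Each port is kept with probability at least $1/(4D)$, and kept ports of different windows are nonadjacent. By Lemma \ref{lem_windows}(i), $G$ has an independent set of size at least $|Z|/(16DK)$.
\end{proof}

Next we pass to a subset of $V$ which cannot be split, in the spirit of the expanders of Koml\'os and Szemer\'edi \cite{KoSz}. For $U\subseteq V$ let $P(U)$ be the set of ports of its vertices, and put
\[ w_s(U)=\alpha(G_0[U])/\beta+\alpha_s(P(U))/\eps . \]
Lemma \ref{lem_windows}(ii) and Proposition \ref{prop_robust} give $w_D(V)\le|V|$. Let $\theta=1-1/(40L)$. Choose the largest integer $i\in[0,20L]$ for which there is a nonempty $U\subseteq V$ with
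\begin{equation} \label{eq_min}
|U|\le0.96^in\qquad\text{and}\qquad w_{D-ir}(U)\le\theta^{-i}|U| .
\end{equation}
Fix such a set $U$, and write $u=|U|$ and $\Omega=P(U)$, so that $|\Omega|=2u$. As $0.96^{17}<1/2$, we have $i\le17L$. Hence $D-ir\ge r$ and $\theta^{-i}\le2$, and so
\begin{equation} \label{eq_U}
\alpha(G_0[U])\le2\beta u\qquad\text{and}\qquad\alpha_r(\Omega)\le2\eps u .
\end{equation}
From now on we consider only ports, segments and gaps contained in $\Omega$.

\begin{DEF}
A {\em step} consists of a family $B$ of disjoint segments or disjoint gaps, covering a set $S\subseteq\Omega$, and matchings $A_1,\dots,A_r$ in $G[S]$ such that
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item each $A_j$ covers all but at most $4\eps u$ ports of $S$, and
\item the partners of any one port in $A_1,\dots,A_r$ belong to different windows.
\end{enumerate}
We regard $B$ and $A_j$ as involutions of $\Omega$ which fix the uncovered ports, and put $\pi_j=B\circ A_j$.
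\end{DEF}

The matchings will always be built in order. When building $A_j$, give each port the list of windows of its partners in $A_1,\dots,A_{j-1}$, and call an edge {\em available} if these lists do not block it. Using only available edges guarantees (ii). By \eqref{eq_U}, a maximal matching of available edges within any set of ports misses at most $2\eps u$ ports of that set. In particular, there is a step in which $B$ consists of all the gaps and $S=\Omega$. We fix one and call it the {\em gap step}.

The structural lemma says that segments can carry many ports across any reasonably balanced partition.

\begin{LEMMA} \label{lem_cross}
Suppose that all but at most $2\beta u$ ports are colored red or blue, and that each color is used on at most $0.96|\Omega|$ ports. Then there is a step, with $B$ consisting of segments, such that each $\pi_j$ maps at least $2\beta u$ colored ports to ports of the opposite color.
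\end{LEMMA}
\begin{proof}
Call a pair of ports {\em mixed} if one is red and the other is blue. Let $B_0$ be a maximal family of disjoint mixed segments. If $|B_0|\ge\beta u$, take $B=B_0$. Let each $A_j$ be the union of maximal matchings of available edges among the red ports of $S$ and among the blue ports of $S$. This is a step, and $\pi_j$ changes the color of every port of $S$.

So assume that $|B_0|<\beta u$. Discard every vertex of $U$ which has an uncolored port or a port covered by $B_0$. There are at most $4\beta u$ of these. By the maximality of $B_0$, if $x<y$ remain and $xy\in E(G_0)$, then $x+1$ and $y-1$ have the same color. Hence the remaining vertices $x$ with $x+1$ red and $x-1$ blue are independent in $G_0$, and the same holds with the colors exchanged. Discard these two sets, which by \eqref{eq_U} have at most $4\beta u$ vertices together. Let $U'$ be what is left. Both ports of a vertex of $U'$ have the same color, and we give the vertex this color. No edge of $G_0[U']$ joins vertices of different colors.

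By Theorem \ref{thm_gm} and \eqref{eq_U}, we can partition $U'$ into at most $2\beta u$ increasing paths of $G_0$. Their edges give a family $B$ of disjoint segments, none of them mixed. Let $S$ be the set covered by $B$. Discard the at most $4\beta u$ ends of these paths. Both ports of each remaining vertex lie in $S$.

To build $A_j$, first take a maximal matching $A_j'$ of available mixed edges of $G[S]$, and then extend it to a maximal matching of available edges of $G[S]$. This gives a step. If $|A_j'|\ge\beta u$ for all $j$, then it is as required.

Suppose instead that $|A_j'|<\beta u$ for some $j$, and discard the vertices which have a port covered by $A_j'$. In total we have discarded at most $14\beta u\le u/(40L)$ vertices. Let $U_1$ and $U_2$ be the sets of remaining red and blue vertices. Then $|U_1|+|U_2|\ge\theta u$, and each set has size at most $0.96u$. No edge of $G_0$ joins $U_1$ to $U_2$. By the maximality of $A_j'$, all edges between $P(U_1)$ and $P(U_2)$ are blocked by lists of size less than $r$. Taking unions of independent sets and of lists, we obtain
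\[ w_{D-(i+1)r}(U_1)+w_{D-(i+1)r}(U_2)\le w_{D-ir}(U)\le\theta^{-i}u\le\theta^{-(i+1)}(|U_1|+|U_2|). \]
So one of $U_1,U_2$ is nonempty and satisfies \eqref{eq_min} with $i+1$ in place of $i$. This contradicts the choice of $i$.
\end{proof}

\section{Proof of Theorem \ref{thm_long}} \label{sec_long}

We find the configuration of Proposition \ref{prop_cycle} with a random walk on $\Omega$. To {\em perform} a step means to apply $\pi_j$ to the current port, where $j\in[r]$ is chosen uniformly. To perform it {\em lazily} means to do this with probability $1/2$, and otherwise to stay in place. Both transition matrices are doubly stochastic.

Let $d$ denote total variation distance, and let $\nu$ be the uniform distribution on $\Omega$. Each column $Q_q=Q(\cdot,q)$ of a doubly stochastic matrix $Q$ is a probability distribution on $\Omega$. Call $Q$ {\em mixing} if the average of $d(Q_q,\nu)$ over $q\in\Omega$ is at most $1/10$. The proof of the next lemma is a version of the cut-matching game of Khandekar, Rao and Vazirani \cite{KRV}, with the entropy potential of Khandekar, Khot, Orecchia and Vishnoi \cite{KKOV}.

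\begin{LEMMA} \label{lem_mix}
There is a sequence of at most $T$ steps, all using segments, such that performing them lazily in order gives a mixing transition matrix.
\end{LEMMA}
\begin{proof}
We add steps one at a time. Let $Q$ be the current matrix, initially the identity, and suppose that it is not mixing. Join two ports $p,q$ if $d(Q_p,Q_q)\le\gamma$, and apply Lemma \ref{lem_balls} to this graph. All but at most $2\beta u$ ports are divided into clusters. Columns in the same cluster are within distance $2\gamma L/\beta=1/50$, and columns in different clusters are at distance greater than $\gamma$.

If some cluster had at least $0.96|\Omega|$ ports, then two independent uniformly random columns would be at expected distance at most $0.02+0.08=0.1$. Since $\nu$ is the average of the columns, $Q$ would be mixing. So all clusters are smaller than this. We can therefore color the clusters red and blue so that each color has at most $0.96|\Omega|$ ports. Indeed, color clusters red in decreasing order of size until at least $0.04|\Omega|$ ports are red, and color the other clusters blue.

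Append the step given by Lemma \ref{lem_cross}. The new matrix $Q^+$ has columns
\[ Q^+_q=\frac1r\sum_{j=1}^r\frac{Q_q+Q_{\pi_j^{-1}(q)}}2 . \]
Let $\Ent$ denote entropy with natural logarithms. For distributions $\phi,\psi$, the quantity $\Ent(\frac{\phi+\psi}2)-\frac12\Ent(\phi)-\frac12\Ent(\psi)$ is the average of the relative entropies of $\phi$ and $\psi$ with respect to $\frac{\phi+\psi}2$. By Pinsker's inequality it is at least $d(\phi,\psi)^2/2$. Since entropy is concave and each $\pi_j$ is a permutation,
\[ \sum_q\Ent(Q^+_q)\ \ge\ \sum_q\Ent(Q_q)+\frac1{2r}\sum_{j=1}^r\sum_q d\big(Q_q,Q_{\pi_j^{-1}(q)}\big)^2\ \ge\ \sum_q\Ent(Q_q)+\beta\gamma^2u . \]
The total entropy always lies between $0$ and $2uL$. So the process stops after at most $2L/(\beta\gamma^2)\le T$ steps.
\end{proof}

We now define three random walks, called {\em legs}. The first two both perform the steps of Lemma \ref{lem_mix} lazily. The third does the same and then performs the gap step, not lazily. All three transition matrices are mixing, since the columns of the third are averages of permuted columns of the first. A {\em trajectory} of a leg records its starting port and all its random choices.

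When a walk applies $\pi_j$ at a port $p\in S$, we say that it makes a {\em move}. It goes from $p$ to $A_j(p)$, and then to the other port of the segment or gap in $B$ which contains $A_j(p)$. The {\em window of the move} is the window of this pair. The move is {\em proper} if $A_j(p)\ne p$, in which case $p$ and $A_j(p)$ are adjacent in $G$. Except during moves, the walk stays in place. Call a walk {\em bad} if it has an improper move, or two moves with the same window.

Run any two of the legs one after the other, from a uniformly random port. This takes at most $3T$ steps, and the position is uniform at all times. By property (i) of a step, any given step makes an improper move with probability at most $2\eps$. By property (ii), whatever the past, it makes a proper move in any prescribed window with probability at most $1/r$. So the walk is bad with probability at most
\begin{equation} \label{eq_bad}
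6T\eps+\frac1r\binom{3T}2<0.06 .
\end{equation}
Let $Q$ and $Q'$ be the transition matrices of the two legs. The ports $(a,b,c)$ at the start, the junction and the end have distribution $Q(a,b)Q'(b,c)/|\Omega|$. As the matrices are mixing, replacing first $Q(a,b)$ and then $Q'(b,c)$ by $1/|\Omega|$ changes this distribution by at most $1/10$ each time. It is therefore within distance $1/5$ of the uniform distribution on $\Omega^3$.

Now choose $z_1,z_2,z_3\in\Omega$ independently and uniformly, with indices modulo $3$. Given these ports, choose independently for each $h$ a trajectory of the $h$-th leg from $z_h$, conditioned on ending at $z_{h+1}$. Leave it undefined if this condition has probability zero.

Fix $h$, and compare trajectories $h$ and $h+1$ with the walk obtained by running these two legs one after the other. The triple $(z_h,z_{h+1},z_{h+2})$ is uniform, so its distribution is within $1/5$ of that of the start, junction and end of this walk. Given the triple, the two trajectories have the same conditional distribution in both experiments, by the Markov property. Hence, by \eqref{eq_bad}, the probability that one of them is undefined or that their concatenation is bad is less than $0.2+0.06$.

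Since $3\cdot0.26<1$, there is an outcome in which this happens for no $h$. The three trajectories then form a closed walk. Any two of its moves lie within two cyclically consecutive legs, so all its moves are proper and have different windows. The last move crosses a gap, and all the others cross segments. Let the $m$-th move enter its pair at $p_m$ and leave it at $q_m$. These pairs satisfy the hypotheses of Proposition \ref{prop_cycle}, and so $G$ has a cycle of length $n-1$. \qed

\section{Concluding Remarks}

We have shown that, for large $k$, a Hamiltonian graph with $\alpha(G)\le k$ is pancyclic once it has $2k^2-2k+2$ vertices, and that $F_k$ is the only exception with one vertex fewer. The proof gives more for longer cycles. By Theorems \ref{thm_long} and \ref{thm_mid}, for large $k$ the bound $n\ge k^2$ already yields every length from $2k+1$ to $n$, and $F_k$ shows that $2k+1$ cannot be lowered. Our argument needs $k$ to be very large. Since $F_k$ exists for all $k\ge2$ (with $F_2=C_5$), it is natural to ask whether the threshold is $2k^2-2k+2$ for all these $k$.

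The question of Keevash and Sudakov, whether $n\ge ck$ forces a cycle of length $n-1$, remains open. The exponent $23$ in Theorem \ref{thm_long} can probably be reduced. A linear bound, however, seems to need a new idea. Our walk uses a new window for each move and may need at least logarithmically many moves to mix, while for $n=O(k)$ only boundedly many windows may be available.

\end{document}
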